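\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\gcan}{g_{\mathrm{can}}}

\begin{document}

\title[The neckpinch profile from one estimate]
{The profile of the Ricci flow neckpinch from a single pinching estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setlength{\parskip}{1ex plus 1ex}

\section{Introduction}

\subsection{Antecedents}

Ricci flow can break down on a small part of a closed manifold while the rest of the
manifold stays smooth. The basic example is the neckpinch, in which a thin, nearly
cylindrical region contracts until one cross section disappears. The shrinking
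cylinder describes this event only to leading order. It does not tell us how much of
the neck collapses, or what shape is left behind. Both are decided by a logarithmically
small correction.

Simon \cite{Si} constructed neckpinches on noncompact warped products. Angenent and
Knopf constructed them on $S^{n+1}$ in \cite{AK1}, where they also bounded the
deviation from the cylinder by a one-sided estimate of Hamilton--Ivey type \cite{H2,I}.
In \cite{AK2} they found the precise profile for an open set of symmetric initial
metrics. Their proof builds on \cite{AK1} and treats three regions in turn. It uses a
Hermite expansion in the inner region, in the tradition of \cite{FK,HV}, then barriers
in the intermediate region, and finally estimates along fixed cross sections in the
outer region. Mahmoudian \cite{M} later used spectral methods to classify the inner
behavior of symmetric Type-I neckpinches. For recent work without symmetry, see
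\cite{BL} for Ricci flow and \cite{CDS} for mean curvature flow.

For semilinear heat equations, the use of the maximum principle to estimate blow-up
profiles goes back to Friedman and McLeod \cite{FM}, and Souplet \cite{So} used it to
simplify the proof of the sharp profile. For Ricci flow, the work closest to ours is
that of Adams \cite[\S3]{A}. He sketches a derivation of the neckpinch profile by
barriers, with no spectral theory, for a family of warped products of a circle with a
three-dimensional lens space. He first proves a logarithmic curvature estimate. Next he
passes to self-similar variables and compares the quantity $(u^2)_\sigma/\sigma$ (in the
notation below) with solutions of a Riccati equation on an expanding interval. His
barriers carry one correction for the error away from the waist and another for the
moving endpoint. A further argument then gives the final-time profile.

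The present paper gives a short, complete proof of the theorem of \cite{AK2}. It shares
with \cite{A} the idea of a corrected Riccati comparison. However, we apply the
comparison to a local quantity, the second arclength derivative of the squared radius,
and we measure that quantity against the radius instead of the time. As a result the
comparison takes place on a fixed domain, in the original variables. It involves
neither the singular time nor any nonlocal term, and it needs no preliminary logarithmic
estimate. It covers all three regions at once, so there is nothing to match. Concavity
of the squared radius has been used before, in the study of ancient solutions
\cite{ADS,BDS}.

\subsection{Overview}

Fix $n\geq2$, and let $x\in[-\pi/2,\pi/2]$ be the latitude on $S^{n+1}$. We call a smooth
metric on $S^{n+1}$ \emph{symmetric} if it is invariant under $\operatorname{SO}(n+1)$ and
under the reflection $x\mapsto-x$. Away from the poles, such a metric has the form
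\[
g=\varphi^2\,dx^2+\psi^2\gcan=ds^2+\psi^2\gcan ,
\]
where $\gcan$ is the unit round metric on $S^n$, the functions $\varphi$ and $\psi$ are
positive and even in $x$, and $s=\int_0^x\varphi\,dx$. For a Ricci flow that becomes
singular at time $T$, put
\[
u=\frac{\psi}{\sqrt{2(n-1)(T-t)}},\qquad \sigma=\frac{s}{\sqrt{T-t}},\qquad
\tau=-\log(T-t).
\]

\begin{theorem}\label{thm:main}
There is a nonempty $C^2$-open subset $\cU$ of the symmetric metrics on $S^{n+1}$ such
that every Ricci flow $g(t)$ with $g(0)\in\cU$ has the following properties. It becomes
singular at a time $T<\infty$, and its diameter is bounded on $[0,T)$. Its curvature
blows up on $\{0\}\times S^n$ and stays bounded outside every neighborhood of that
hypersurface. Its radius behaves as follows.

\textbf{Inner region:} for each $A<\infty$, uniformly for $|\sigma|\leq A$ as
$\tau\to\infty$,
\[
u=1+\frac{\sigma^2-2}{8\tau}+\cO(\tau^{-3/2}).
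\]

\textbf{Intermediate region:} for each $B<\infty$, uniformly for
$1\leq|\sigma|\leq B\sqrt\tau$ as $\tau\to\infty$,
\[
u=\sqrt{1+\bigl(1+\cO(\sigma^{-2}+\tau^{-1/2})\bigr)\frac{\sigma^2}{4\tau}}\,.
\]

\textbf{Outer region:} for each $\varepsilon>0$, there are $B<\infty$, $\delta>0$, and
$\bar t<T$ such that
\[
\Bigl(\tfrac12\sqrt{n-1}-\varepsilon\Bigr)\frac{|s|}{\sqrt{\log(1/|s|)}}\leq\psi\leq
\Bigl(\tfrac12\sqrt{n-1}+\varepsilon\Bigr)\frac{|s|}{\sqrt{\log(1/|s|)}}
\]
whenever $|\sigma|\geq B\sqrt\tau$, $|s|\leq\delta$, and $\bar t<t<T$.
\end{theorem}

This is Theorem~1 of \cite{AK2}, with explicit rates in place of the errors $o(1/\tau)$
and $o(1)$. We have spelled out two conventions that are implicit in the statement
there. First, the relative error in the intermediate region tends to zero when
\emph{both} $|\sigma|$ and $\tau$ tend to infinity. This is the form proved in \cite{AK2},
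and the inner expansion shows that $\tau\to\infty$ alone cannot suffice. Second, the
outer estimate concerns small $s$. It cannot extend to the poles, where $\psi=0$.

Like the examples in \cite{AK2}, the metrics in $\cU$ have a thin neck of a prepared
shape. We do not assert the theorem for every metric considered in \cite{AK1}, and we do
not address the formal results of \cite{AK2} on nonsymmetric flows.

The theorem comes from one two-sided estimate,
\begin{equation}\label{eq:key}
\left|\frac{2\log(1/\psi)}{n-1}\,(\psi^2)_{ss}-1\right|<\frac{2}{\sqrt{\log(1/\psi)}},
\end{equation}
which holds on a fixed neighborhood of the equator for all $t\in[0,T)$. The quantity
inside the absolute value obeys a damped parabolic equation with a forcing term of size
$\psi_s^2$. On a thin neck, $\psi_s^2$ is amplified at a definite rate, so a fixed
multiple of it serves as a barrier for the forcing. This is carried out in
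\S\ref{sec:estimate}. In \S\ref{sec:integrate} we integrate twice in $s$ and obtain one
formula for $\psi$ on the whole neck. In \S\S\ref{sec:data}--\ref{sec:away} we supply the
initial and boundary conditions, and the remaining subsections read off the theorem.

\subsection{Standard facts}

Besides the weak maximum principle, we use only the following facts \cite{H1,CK}. A
smooth metric on a closed manifold generates a unique maximal Ricci flow, defined for
$0\leq t<T\leq\infty$. By uniqueness, the flow keeps the symmetries of its initial metric.
If $T<\infty$, then $|\Rm|$ is unbounded as $t\nearrow T$. Finally, there is a
dimensional constant $c_n$ such that
\begin{equation}\label{eq:Rm}
(\pd_t-\Delta)|\Rm|^2\leq c_n|\Rm|^3 .
\end{equation}

\section{Asymptotics of the symmetric neckpinch}

\subsection{The squared radius and its evolution}

Write $m=n-1$. The sectional curvatures of a symmetric metric are $-K$ and $L$, where
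$K=\psi_{ss}/\psi$ and $L=(1-\psi_s^2)/\psi^2$. Ricci flow is the system
\begin{equation}\label{eq:flow}
\psi_t=\psi_{ss}-m\frac{1-\psi_s^2}{\psi},\qquad \varphi_t=nK\varphi .
\end{equation}
Time derivatives are always taken at fixed $x$, so
$\pd_t\pd_s=\pd_s\pd_t-nK\pd_s$. Define
\[
h=\psi\psi_s,\qquad w=h_s=\tfrac12(\psi^2)_{ss},\qquad q=\psi_s^2,\qquad
\ell=\log\frac1\psi .
\]
In this notation,
\begin{equation}\label{eq:basic}
\psi^2K=w-q,\qquad \psi^2L=1-q,\qquad \tfrac12(\psi^2)_t=w-m+(n-2)q .
\end{equation}
We will also use the elementary identities
\begin{equation}\label{eq:space}
\begin{gathered}
h^2=\psi^2q,\qquad q_s=2Kh,\qquad \psi^2K_s=w_s-4Kh,\\
\psi^2\ell_s=-h,\qquad h\ell_s=-q,\qquad \psi^2\ell_{ss}=2q-w .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:evolution}
Let $\cD=\psi^2(\pd_t-\pd_s^2)-(n-4)h\,\pd_s$. Away from the poles,
\begin{align}
\cD w&=-4(w-q)\bigl(w+(n-4)q\bigr),\label{eq:Dw}\\
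\cD q&=2mq(1-q)-2(w-q)(w-3q),\label{eq:Dq}\\
\cD\ell&=m-4q.\label{eq:Dl}
\end{align}
\end{lemma}

\begin{proof}
Differentiating the last equation in \eqref{eq:basic} twice, with the commutator, gives
\[
h_t=w_s+(n-4)Kh,\qquad w_t=w_{ss}+(n-4)hK_s-4Kw .
\]
Since $\psi^2hK_s=hw_s-4q(w-q)$, this proves \eqref{eq:Dw}. Differentiating
\eqref{eq:flow} gives $(\psi_s)_t=\psi_{sss}+(n-2)K\psi_s+mL\psi_s$. Hence
\[
\psi^2(q_t-q_{ss})=-2(w-q)^2+2(n-2)q(w-q)+2mq(1-q),
\]
and \eqref{eq:Dq} follows because $hq_s=2q(w-q)$. Finally,
$\psi^2\ell_t=m-w-(n-2)q$, which with \eqref{eq:space} gives \eqref{eq:Dl}.
\end{proof}

\subsection{The pinching estimate}\label{sec:estimate}

The quantity to be estimated in \eqref{eq:key} is
\[
Y=\frac{4\ell w}{m}-1 .
\]
Where $\ell>0$, let $\cL=\cD-2\ell^{-1}h\,\pd_s$. The added drift cancels the cross term
in the product rule $\cD(\ell w)=\ell\,\cD w+w\,\cD\ell+2hw_s$, leaving
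\[
\cL(\ell w)=\ell\,\cD w+w\,\cD\ell+2qw/\ell .
\]
Therefore Lemma~\ref{lem:evolution} and the chain rule yield
\begin{align}
\cL Y&=-4wY-\frac{4q}{m}\Bigl[4(n-5)\ell w-4(n-4)\ell q+4w-\frac{2w}{\ell}\Bigr],
\label{eq:LY}\\
\cL q&=2mq-2mq^2-2(w-q)(w-3q)-\frac{4q(w-q)}{\ell},\label{eq:Lq}\\
\cL(\ell^{-1/2})&=-\frac m2\ell^{-3/2}+q\ell^{-3/2}\Bigl(2-\frac{7}{4\ell}\Bigr).
\label{eq:Ll}
\end{align}

\begin{proposition}\label{prop:pinching}
There is a constant $\ell_0=\ell_0(n)\geq200$ with the following property. Consider a
symmetric Ricci flow on a region $N=\{|x|\leq x_0,\ 0\leq t\leq t_1\}$, where
$0<x_0<\pi/2$. Suppose that $\ell\geq\ell_0$ on $N$, and that $|Y|<\ell^{-1/2}$ at the
points of $N$ where $t=0$ or $|x|=x_0$. Then throughout $N$,
\begin{equation}\label{eq:pinching}
|Y|<2\ell^{-1/2}.
\end{equation}
Moreover, throughout $N$ the radius $\psi$ is increasing in $|x|$, and
\begin{equation}\label{eq:rough}
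\frac{3m}{16\ell}\leq w\leq\frac m\ell,\qquad q\leq\frac m\ell .
\end{equation}
\end{proposition}

\begin{proof}
First consider any time at which $|Y|\leq1/4$ for all $|x|\leq x_0$. The bounds on $w$ in
\eqref{eq:rough} are then immediate. Since $h$ is odd and $h_s=w>0$, both $\psi$ and
$1/\ell$ are increasing in $|x|$. Hence for $s\geq0$,
\[
\psi^2q=h^2=\int_0^s w\,(\psi^2)_s\,ds\leq\frac m\ell\,\psi^2 .
\]
So all of \eqref{eq:rough} holds at that time. By \eqref{eq:LY}--\eqref{eq:Ll}, there is
a constant $M=M(n)$ such that \eqref{eq:rough} and $\ell\geq1$ imply
\begin{equation}\label{eq:three}
|\cL Y+4wY|\leq Mq,\qquad \cL q\geq q-M\ell^{-2},\qquad
\cL(\ell^{-1/2})\geq-\frac m2\ell^{-3/2}.
\end{equation}
Fix $\ell_0\geq200$ with $\sqrt{\ell_0}>\max\{mM,\,4M^2\}$. Since $2\ell_0^{-1/2}<1/4$, it
remains only to prove \eqref{eq:pinching}.

Suppose that \eqref{eq:pinching} fails for the first time at $t_2\in(0,t_1]$. Then
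$|Y|\leq1/4$ up to time $t_2$, so \eqref{eq:rough} and \eqref{eq:three} hold up to that
time. For either choice of sign, let
\[
P=\pm Y-Mq-\ell^{-1/2}.
\]
By hypothesis, $P<0$ where $t=0$ or $|x|=x_0$. If $P$ had a first zero at a time
$t\leq t_2$, then at that point $P_t\geq0$, $P_s=0$, and $P_{ss}\leq0$, so that
$\cL P\geq0$. But at that point $\pm Y\geq\ell^{-1/2}$ and $4w\geq3m/(4\ell)$, so
\eqref{eq:three} gives
\[
\cL P\leq-4w(\pm Y)+\frac m2\ell^{-3/2}+M^2\ell^{-2}
\leq-\frac m4\ell^{-3/2}+M^2\ell^{-2}<0 .
\]
Thus $P<0$ up to and including time $t_2$. At that time, therefore,
\[
|Y|<Mq+\ell^{-1/2}\leq mM\ell^{-1}+\ell^{-1/2}<2\ell^{-1/2},
\]
contrary to the choice of $t_2$.
\end{proof}

\subsection{One formula for the whole neck}\label{sec:integrate}

Let $r(t)=\psi(0,t)$ be the radius of the equator.

\begin{lemma}\label{lem:formula}
Under the hypotheses of Proposition~\ref{prop:pinching}, at every point of $N$ one has
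\begin{equation}\label{eq:formula}
\psi^2=r^2+(1+\theta)\frac{ms^2}{4\ell},\qquad\text{where }
|\theta|\leq3\ell^{-1/2}\leq\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
The function $G=\ell(\psi^2-r^2)$ satisfies $G=G_s=0$ at $s=0$. By \eqref{eq:space},
\[
G_{ss}=2\ell w-4q+(2q-w)\Bigl(1-\frac{r^2}{\psi^2}\Bigr).
\]
Since $r\leq\psi$ and $\ell\geq200$, Proposition~\ref{prop:pinching} gives
\[
\Bigl|G_{ss}-\frac m2\Bigr|\leq m\ell^{-1/2}+7m\ell^{-1}\leq\frac{3m}{2}\ell^{-1/2}.
\]
The right side is increasing in $|s|$. Integrating twice, we obtain
$|G-\frac m4s^2|\leq\frac{3m}{4}\ell^{-1/2}s^2$.
\end{proof}

\subsection{Initial data}\label{sec:data}

Given $b\in(0,1/12)$ and $\Lambda>1$, call a symmetric metric \emph{admissible} if it
satisfies the following conditions.
\begin{enumerate}
\item[(a)] On all of $S^{n+1}$, one has $q<\Lambda$ and $|w|<\Lambda$.
\item[(b)] For $|x|\geq b$, one has $|\Rm|<\Lambda$. For $b\leq|x|\leq3b$, one has
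$\psi>1/\Lambda$.
\item[(c)] For $|x|\leq3b$, one has $1/\Lambda<\varphi<\Lambda$, $\ell>\ell_0+1$, and
$|Y|<\frac12\ell^{-1/2}$.
\end{enumerate}
By \eqref{eq:basic}, the functions $q=1-\psi^2L$ and $w=q+\psi^2K$ extend continuously to
the poles, where both equal $1$, and they depend continuously on the metric in the $C^2$
topology. So admissibility is a $C^2$-open condition.

\begin{lemma}\label{lem:data}
There are $b$ and $\Lambda$ for which admissible metrics exist with $\psi(0)$ arbitrarily
small.
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi$ with $0\leq\chi\leq1$, equal to $1$ for $|x|\leq1/4$ and
to $0$ for $|x|\geq1/2$. For $0<\rho\leq b$, define $g_\rho$ by $\varphi=1$ and
\[
\psi^2=\chi\cdot\Bigl(\rho^2+\frac{mx^2}{2\lambda}\Bigr)+(1-\chi)\cos^2x,
\qquad\text{where }\lambda=\log\frac{1}{\rho^2+x^2}.
\]
This is a smooth symmetric metric, round near the poles, with $s=x$ and $\psi(0)=\rho$.

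On $|x|\leq3b$, we have $\chi=1$ and $\lambda\geq-\log(10b^2)$. Thus $\lambda$ is large there
when $b$ is small. Since $|x\lambda_x|\leq2$ and $|x^2\lambda_{xx}|\leq2$, we find
\[
h=\frac{mx}{2\lambda}\bigl(1+\cO(\lambda^{-1})\bigr),\qquad
w=\frac{m}{2\lambda}\bigl(1+\cO(\lambda^{-1})\bigr),\qquad
\frac{m}{2\lambda}e^{-\lambda}\leq\psi^2\leq e^{-\lambda},
\]
with constants depending only on $n$. It follows that
\[
2\ell=\lambda+\cO(\log\lambda),\qquad Y=\cO(\lambda^{-1}\log\lambda),\qquad
q=h^2/\psi^2=\cO(\lambda^{-1}).
\]
So we can fix $b$ such that, for all $\rho\in(0,b]$, condition (c) holds and
$q,|w|<1$ on $|x|\leq3b$. On the compact set $|x|\geq b$, the metrics $g_\rho$ form a smooth
family for $\rho$ in the closed interval $[0,b]$. Hence (a) and (b) hold with one
constant $\Lambda$ for all $\rho\in(0,b]$.
\end{proof}

We fix these values of $b$ and $\Lambda$ from now on.

\subsection{Estimates away from the neck}\label{sec:away}

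Outside the neck, little changes for a definite time, however thin the neck may be. The
bounds on $q$ and $a$ that begin the next proof are due to Angenent and Knopf \cite{AK1}.

\begin{lemma}\label{lem:away}
There are $t_*\in(0,1]$ and $C<\infty$, depending only on $n$, $b$, and $\Lambda$, such that
every Ricci flow with admissible initial metric satisfies the following for
$0\leq t<\min\{T,t_*\}$.
\begin{enumerate}
\item[(i)] $|\Rm|\leq C\psi^{-2}$ away from the poles, and $\ell\geq\ell_0$ for $|x|\leq3b$.
\item[(ii)] $|\Rm|\leq C$ for $|x|\geq b$.
\item[(iii)] $|Y|<\ell^{-1/2}$ for $|x|=2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$, $b$, and $\Lambda$. We decrease $t_*$
finitely many times.

(i) At a spatial maximum of $q$ with $q>1$, we have $\psi_{ss}=0$, hence $w=q$, and
\eqref{eq:Dq} gives $\cD q<0$. Since $q=1$ at the poles, the bound $q\leq\Lambda$ persists.
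The function $a=w-2q+1$ vanishes at the poles, and \eqref{eq:Dw} and \eqref{eq:Dq} give
\[
\cD a=-4mq\,a .
\]
So $\max|a|$ does not increase, and hence $|w|\leq C$. By \eqref{eq:basic}, we conclude
that $|\Rm|\leq C\psi^{-2}$ and $|(\psi^2)_t|\leq C$. For small $t_*$, the last bound keeps
$\ell\geq\ell_0$ on $|x|\leq3b$, and $\psi\geq1/(2\Lambda)$ on $b\leq|x|\leq3b$.

(ii) We now have $|\Rm|\leq C_1$ on the parabolic boundary of the two caps $|x|\geq b$. By
\eqref{eq:Rm} and the maximum principle, $|\Rm|^2$ is bounded on the caps by the solution
of $y'=c_ny^{3/2}$ with $y(0)=C_1^2$. So $|\Rm|\leq2C_1$ there if $t_*$ is small.

(iii) We work on the collar $b\leq x\leq3b$, where $q$ and $w$ are bounded and
$\ell_0\leq\ell\leq\log(2\Lambda)$. For either sign, the function
$Q=\pm Y-\frac12\ell^{-1/2}$ is negative at $t=0$. By \eqref{eq:LY} and \eqref{eq:Ll}, it
satisfies $|Q|+|\cL Q|\leq C$. Let
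\[
d(x,t)=s(x,t)-s(2b,t)=\int_{2b}^x\varphi\,dx .
\]
By (ii) and \eqref{eq:flow}, we have $|\varphi_t|\leq C\varphi$. Hence $|d|+|d_t|\leq C$ on the
collar, and $|d|\geq1/C$ at its two ends. Since $d_s=1$, we also have $|\cL(d^2)|\leq C$.
Choose $C_2>0$ so that $Q\leq C_2d^2$ at the two ends. Since
$\cL t=\psi^2\geq1/(4\Lambda^2)$, we can then choose $C_3>0$ so that
\[
\cL(Q-C_2d^2-C_3t)<0 .
\]
The maximum principle gives $Q\leq C_2d^2+C_3t$. At $x=2b$, this says that
$|Y|\leq\frac12\ell^{-1/2}+C_3t$, which implies (iii) when $t_*$ is small.
\end{proof}

\subsection{Pinching time}

Define
\[
\cU=\bigl\{\text{admissible metrics with }\psi(0)^2<mt_*\bigr\}.
\]
This set is $C^2$-open, and it is nonempty by Lemma~\ref{lem:data}. For the rest of the
paper, $g(t)$ is a Ricci flow with $g(0)\in\cU$, and \emph{the neck} is the region
$|x|\leq2b$.

By condition (c) and Lemma~\ref{lem:away}, Proposition~\ref{prop:pinching} and
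Lemma~\ref{lem:formula} apply on the neck for $t<\min\{T,t_*\}$. At the equator,
\eqref{eq:basic} becomes
\begin{equation}\label{eq:r-ode}
(r^2)'=-2m+2w(0,t),
\end{equation}
which lies in $(-2m,-m)$ by \eqref{eq:rough}. Hence $\min\{T,t_*\}\leq r(0)^2/m<t_*$. It
follows that $T<t_*$, and that \emph{all the preceding estimates hold on $[0,T)$}. In
particular, \eqref{eq:key} is proved.

If the decreasing function $r$ had a positive limit, then parts (i) and (ii) of
Lemma~\ref{lem:away} would bound the curvature everywhere, because $\psi\geq r$ on the
neck. So $r\to0$ as $t\nearrow T$, and the curvature $L=r^{-2}$ at the equator blows up.
Integrating \eqref{eq:r-ode} from $t$ to $T$ now gives
\begin{equation}\label{eq:r-rough}
m(T-t)\leq r^2\leq2m(T-t).
\end{equation}
Thus $\ell=\tau/2+\cO(1)$ at the equator, and \eqref{eq:pinching} gives
$w(0,t)=m/(2\tau)+\cO(\tau^{-3/2})$. Integrating \eqref{eq:r-ode} once more, and using
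$\int_\tau^\infty e^{-y}y^{-1}\,dy=e^{-\tau}\bigl(\tau^{-1}+\cO(\tau^{-2})\bigr)$, we obtain
\begin{equation}\label{eq:r-sharp}
r^2=2m(T-t)\Bigl(1-\frac1{2\tau}+\cO(\tau^{-3/2})\Bigr).
\end{equation}

\subsection{The diameter and the singular set}

For $0\leq x\leq2b$, we have $\psi_s\geq0$, so \eqref{eq:flow} gives
\[
s_t=n\int_0^s\frac{\psi_{ss}}{\psi}\,ds
=n\frac{\psi_s}{\psi}+n\int_0^s\frac{\psi_s^2}{\psi^2}\,ds\geq0 .
\]
Hence $|s|\geq|x|/\Lambda$ on the neck at all times. In particular, the neck always
contains the region $|s|\leq2b/\Lambda$. Since $\ell\psi\leq1$, formula \eqref{eq:formula} gives
\[
\frac{x^2}{\Lambda^2}\leq s^2\leq6\ell\psi^2\leq6\psi\leq6
\]
on the neck. So the neck has bounded length. By part (i) of Lemma~\ref{lem:away}, it
also satisfies $|\Rm|\leq Cx^{-4}$ for $x\neq0$. Together with part (ii), this shows that
the singularity is confined to $\{0\}\times S^n$.

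On the caps $|x|\geq b$, we have $|\varphi_t|\leq C\varphi$, so their lengths stay bounded as
well. The meridians therefore have bounded length. Every point lies on a meridian, and
all meridians meet at the poles, so the diameter is bounded.

\subsection{The inner and intermediate regions}

Fix $B$, and suppose that $|\sigma|\leq B\sqrt\tau$. Then $s^2\leq B^2\tau e^{-\tau}$, so the
point lies in the neck when $\tau$ is large. By \eqref{eq:formula} and \eqref{eq:r-rough},
\[
me^{-\tau}\leq\psi^2\leq r^2+ms^2\leq m(2+B^2\tau)e^{-\tau}.
\]
Hence $\ell=\tau/2+\cO(\log\tau)$ and $\theta=\cO(\tau^{-1/2})$. Dividing
\eqref{eq:formula} by $2m(T-t)$ and using \eqref{eq:r-sharp}, we find that
\begin{equation}\label{eq:u}
u^2=1+\frac{\sigma^2-2}{4\tau}+\cO\Bigl(\frac{1+\sigma^2}{\tau^{3/2}}\Bigr)
\qquad\text{uniformly for }|\sigma|\leq B\sqrt\tau .
\end{equation}
For bounded $\sigma$, the square root of \eqref{eq:u} is the inner expansion. For
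$1\leq|\sigma|\leq B\sqrt\tau$, equation \eqref{eq:u} reads
\[
u^2=1+\bigl(1-2\sigma^{-2}+\cO(\tau^{-1/2})\bigr)\frac{\sigma^2}{4\tau},
\]
which is the intermediate expansion.

\subsection{The outer region}

Let $B\geq4$. By \eqref{eq:u}, there is $\bar t=\bar t(B)<T$ such that $u^2\geq B^2/4$ at
$|\sigma|=B\sqrt\tau$ for all $t\in(\bar t,T)$. Because $\psi$ is increasing in $|x|$, the
same bound holds at these times at every point of the neck with
$|\sigma|\geq B\sqrt\tau$. At such points, \eqref{eq:r-rough} gives
$r^2/\psi^2\leq u^{-2}\leq4B^{-2}$. Rewrite \eqref{eq:formula} as
\begin{equation}\label{eq:outer}
\frac{\ell\psi^2}{s^2}=\frac m4\cdot\frac{1+\theta}{1-r^2/\psi^2}.
\end{equation}
The last fraction lies between $3/4$ and $5/3$. Taking logarithms, we get
\[
2\log\frac1{|s|}=2\ell-\log\ell+\cO(1).
\]
So as $s\to0$, we have $\ell\to\infty$, $\theta\to0$, and $\ell/\log(1/|s|)\to1$, uniformly
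in $t$ and $B$. Thus \eqref{eq:outer} becomes
\[
\frac{\psi^2\log(1/|s|)}{s^2}=\frac{n-1}{4}\bigl(1+\cO(B^{-2})+o(1)\bigr)
\qquad(s\to0).
\]
Given $\varepsilon>0$, take $B$ large, $\bar t=\bar t(B)$, and $\delta\leq2b/\Lambda$ small.
This gives the outer estimate and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
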